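\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\cO{\mathscr{O}}
\def\cF{\mathscr{F}}
\def\cY{\mathscr{Y}}
\def\cC{\mathscr{C}}
\def\isom{\simeq}
\def\dR{{\rm dR}}
\def\crys{{\rm crys}}
\def\van{{\rm van}}
\def\X{{\sf X}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\title{Debarre--Voisin fourfolds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth Debarre--Voisin fourfolds are irreducible symplectic in every characteristic, that their crystalline cohomology is torsion-free, and that the incidence correspondence is an isomorphism on integral vanishing cohomology. Their Hodge numbers are those of the Hilbert square of a complex K3 surface, except for a finite nonempty set of fourfolds in characteristic $2$, for which the Hodge--de Rham spectral sequence does not degenerate.
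\end{abstract}

\maketitle

\section{Introduction}

An irreducible symplectic variety is a smooth projective simply connected variety whose $2$-forms are the multiples of one closed and everywhere nondegenerate form. It is not clear what survives when such a variety is reduced modulo a prime $p$. Even if the reduction is smooth, the form may degenerate and the Hodge numbers may jump. The general theory in positive characteristic (\cite{fl}, \cite{yang}) therefore makes cohomological assumptions or leaves out small primes.

Let $V_{10}$ be a vector space of dimension $10$ and let $\sigma\in\bigwedge^3V_{10}^*$. The subspaces on which $\sigma$ vanishes form subschemes
$$F_\sigma\subset G(3,V_{10})\quad{\rm and}\quad Y_\sigma\subset G(6,V_{10}),$$
and inclusion of subspaces defines a correspondence $G_\sigma\subset F_\sigma\times Y_\sigma$. We write $\Gamma:H^{20}(F_\sigma)\to H^2(Y_\sigma)$ for its action on cohomology. Over $\C$, the following is known.
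\begin{enumerate}
\item Debarre and Voisin proved in \cite{dv} that the smooth $Y_\sigma$ form a locally complete family of polarized hyper-K\"ahler fourfolds of K3$^{[2]}$-type, and that $\Gamma$ is an isomorphism on rational vanishing cohomology.
\item Benedetti and Song proved in \cite{bs} that $F_\sigma$ and $Y_\sigma$ are smooth for the same $\sigma$, and that $\Gamma$ is, up to sign, an integral isometry. Akazawa related this isometry to the Mukai lattice of the K3 category of $F_\sigma$ (\cite{ak}).
\item O'Grady proved in \cite{og} that the period map is birational.
\end{enumerate}

The proof of (1) relies on Bott's theorem, which fails in positive characteristic, and spreading out only deals with an unspecified cofinite set of primes. For $p\ge5$, the Hodge numbers of $Y_\sigma$ are within reach of \cite{di} and \cite{fm}. For $p=2$, a lift with torsion-free cohomology does not even prevent torsion in crystalline cohomology (\cite{bms}, \S2).

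We determine here what happens for every prime and every smooth member of the family. The base field $k$ is algebraically closed of characteristic $p>0$, and $W$ is its ring of Witt vectors.

\begin{theo}\label{main}
The scheme $Y_\sigma$ is smooth of dimension $4$ if and only if $F_\sigma$ is smooth of dimension $20$. This is the case for general $\sigma$, and whenever it is, the following hold.

1) The fourfold $Y_\sigma$ is irreducible symplectic. It lifts over $W$ to a variety of K3$^{[2]}$-type.

2) The crystalline cohomology groups of $F_\sigma$ and $Y_\sigma$ are torsion-free, and $\Gamma$ is an isomorphism of $F$-crystals
$$H^{20}_\crys(F_\sigma/W)_\van(9)\isom H^2_\crys(Y_\sigma/W)_\van$$
which takes the intersection form to the opposite of the Beauville--Bogomolov form. Both sides have Hodge numbers $1$, $20$, $1$.

3) We have $H^0(T_{Y_\sigma})=H^2(T_{Y_\sigma})=0$ and $h^1(T_{Y_\sigma})=21$, and the Kodaira--Spencer map $\bigwedge^3V_{10}^*\to H^1(T_{Y_\sigma})$ has rank $20$. If $p\ne2$, every deformation of $(Y_\sigma,\cO(1))$ over an Artinian local $W$-algebra is induced by a deformation of $\sigma$. If $p=2$, this is false: $\cO(1)$ extends to every deformation of $Y_\sigma$ over $k[\varepsilon]$.
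\end{theo}

One would then expect the Hodge numbers $h^{i,j}=\dim H^j(\Omega^i)$ to be independent of the characteristic. This is not quite true. Following the terminology of Ogus for K3 surfaces (\cite{ogus}), we call $Y_\sigma$ {\em superspecial} if the image of Frobenius on $H^2_\dR(Y_\sigma)$ is the line spanned by the symplectic form.

\begin{theo}\label{hodge}
Assume that $Y_\sigma$ is smooth of dimension $4$.

1) If $p\ne2$, or if $Y_\sigma$ is not superspecial, its Hodge numbers are those of the Hilbert square of a complex K3 surface, and its Hodge--de Rham spectral sequence degenerates at $E_1$.

2) If $p=2$ and $Y_\sigma$ is superspecial, we have
$$h^{2,1}=h^{2,3}=1\quad{\it and}\quad h^{2,2}=234,$$
the other Hodge numbers are as in 1), and the spectral sequence does not degenerate at $E_1$.

3) The trivectors in case 2) form a finite nonempty set of $\GL(V_{10})$-orbits. One of them is defined over $\F_2$ and invariant under the Mathieu group $M_{22}$.
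\end{theo}

Deligne and Illusie asked whether liftability forces degeneration in all dimensions, and the first counterexamples were found by Petrov (\cite{pe}). Theorem \ref{hodge} gives a counterexample with explicit equations which is simply connected and symplectic.

The proofs take the complex results (1) and (2) as input. We first establish a vanishing theorem on $G(3,V_{10})$ which is valid in all characteristics and controls $F_\sigma$. The Fujiki relation then shows that the $2$-form coming from $F_\sigma$ is symplectic. We rule out torsion on $Y_\sigma$ by comparing lengths in prismatic cohomology before and after pull-back by Frobenius. This idea is taken from Li and Liu (\cite{ll}); the symplectic form is what allows us to go beyond the range of their bounds. The middle cohomology in characteristic $2$ needs a further argument, in a one-parameter family.

\medskip

\noindent{\bf Notation.} We write $G=G(3,V_{10})$, $F=F_\sigma$, and $Y=Y_\sigma$, and $h$ is the Pl\"ucker class on $Y$. The vanishing cohomology of $F$ is the kernel of the Gysin map to $H^{22}(G)$, and $H^2_\crys(Y/W)_\van$ is the kernel of the product with $h^3$. On de Rham cohomology, $\Fil^\bullet$ is the Hodge filtration, and $\Con_\bullet$ is the increasing filtration given by the conjugate spectral sequence $E_2^{j,i}=H^j(\Omega^i)\Rightarrow H_\dR^{i+j}$. We omit Frobenius twists of $k$-vector spaces. The fraction field of $W$ is $K$.

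\section{The hypersurface $F_\sigma$ in positive characteristic}

We begin with the smoothness criterion, due to Benedetti and Song over $\C$.

\begin{prop}\label{smooth}
The scheme $Y$ is smooth of dimension $4$ if and only if $F$ is smooth of dimension $20$.
\end{prop}

\begin{proof}
The equation of $F$ vanishes to order $2$ at $[V_3]$ exactly when $\sigma(V_3,V_3,V_{10})=0$. The scheme $Y$ is nonempty, by specialization from characteristic $0$. At a point $[V_6]$ of $Y$, the differential
$$\Hom(V_6,V_{10}/V_6)\to\textstyle\bigwedge^3V_6^*$$
of its equations fails to be surjective exactly when there is a nonzero $\eta\in\bigwedge^3V_6$ such that $\sigma(\iota_\lambda\eta,\cdot)=0$ for all $\lambda\in V_6^*$.

In any characteristic (\cite{re}), a nonzero $\eta$ can be written in a suitable basis as one of
$$e_{123},\quad e_{123}+e_{456},\quad e_{126}+e_{234}+e_{315},\quad e_{123}+e_{145}.$$
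In the first three cases, $e_{12}$, $e_{13}$, and $e_{23}$ are contractions of $\eta$, so $F$ is singular at $\langle e_1,e_2,e_3\rangle$. In the last case, $\sigma(e_1,e_i,\cdot)=0$ for $i\le5$. The map $\bigwedge^2\langle e_2,\dots,e_5\rangle\to(V_{10}/V_6)^*$ induced by $\sigma$ has a kernel of dimension at least $2$, which contains a nonzero decomposable element $a\wedge b$. Then $F$ is singular at $\langle e_1,a,b\rangle$.

Conversely, if $\sigma(V_3,V_3,V_{10})=0$, some point $[V_6]$ of $Y$ satisfies $V_6\supset V_3$. Indeed, this holds for a general such pair $(\sigma,V_3)$ in characteristic $0$ (\cite{dv}, \S3), and these pairs form a vector bundle over the Grassmannian over $\Z$. We then take for $\eta$ a generator of $\bigwedge^3V_3$.
\end{proof}

By Bertini's theorem, $F$ is smooth for general $\sigma$. We assume from now on that it is smooth of dimension $20$.

\begin{theo}\label{thF}
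1) We have $h^{i,j}(F)=0$ for $i+j$ odd, and the Hodge numbers of $F$ are the same as in characteristic $0$. The Gysin map $H^{10}(\Omega_F^{10})\to H^{11}(\Omega_G^{11})$ is surjective.

2) We have $H^0(T_F)=0$, and the Kodaira--Spencer map $\bigwedge^3V_{10}^*\to H^1(T_F)$ is surjective. Contraction with a generator $\alpha$ of $H^9(\Omega^{11}_F)$ is an isomorphism
$$H^1(T_F)\isom H^{10}(\Omega^{10}_F)_\van.$$
\end{theo}

\begin{proof}
The following lemma replaces Bott's theorem.

\begin{lemm}\label{vanish}
For $1\le m\le9$ and $j\ge m+10$, the bundle $\Omega_G^j(m)$ has no cohomology.
\end{lemm}

\begin{proof}
Pull-back to the variety of complete flags preserves cohomology. There, our bundle is filtered by line bundles with weights $\chi=m\varpi-\Sigma$, where $\varpi=(1,1,1,0,\dots,0)$ and $\Sigma$ is a sum of $j$ distinct roots $\epsilon_a-\epsilon_b$, with $a\le3<b$. Set $\rho=(\frac92,\frac72,\dots,-\frac92)$.

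Assume that one of these line bundles has cohomology, and let $\nu$ be the highest weight of a composition factor. By the strong linkage principle (\cite{ja}, II.6.13), $\nu+\rho$ lies in the convex hull of the permutations of $\chi+\rho$. The coordinates of $\nu$ add up to $3m$. Among dominant weights with this sum, the smallest for the dominance order is the weight $\nu_m$ whose coordinates differ by at most $1$. Hence $\nu_m+\rho$ lies in the same convex hull.

Set $c(\chi)=|\chi+\rho|^2-|\rho|^2$. Since $\rho-\Sigma$ is in the convex hull of the permutations of $\rho$, we obtain
$$c(\nu_m)\le c(\chi)\le m(3m+21-2j)\le m(m+1).$$
The extreme terms have the following values:
$$\begin{array}{c|ccccccccc}
m&1&2&3&4&5&6&7&8&9\\ \hline
c(\nu_m)&24&30&18&32&50&50&54&84&96\\
m(m+1)&2&6&12&20&30&42&56&72&90
\end{array}$$
This forces $m=7$, and then $j=17$. In that case, $\chi$ is the sum of $(0,0,0,3,\dots,3)$ and four roots, so any five coordinates of $\chi+\rho$ add up to at most $\frac{37}2+4=\frac{45}2$. The first five coordinates of $\nu_7+\rho$ add up to $\frac{47}2$, a contradiction.
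\end{proof}

Fix $a\ge10$ and consider, for $1\le m\le 9$, the exact sequences
$$0\to\Omega_F^{a+m-1}(m-1)\to\Omega_G^{a+m}(m)|_F\to\Omega_F^{a+m}(m)\to0.$$
Their coboundaries are contractions with the class $e\in H^1(T_F(-1))$ of the normal sequence. By the lemma, the middle term has no cohomology for $m\ge2$, and for $m=1$ its $H^i$ is $H^{i+1}(\Omega_G^{a+1})$. We get a long exact sequence
$$\cdots\to H^{i-9}(\Omega_F^{a+9}(9))\stackrel{e^9}{\longrightarrow}H^i(\Omega_F^a)\to H^{i+1}(\Omega_G^{a+1})\to\cdots$$
in which the last arrow between displayed terms is the Gysin map. Recall that $h^{i,j}(G)=0$ for $i\ne j$ (\cite{ja}, II.6.18).

The bundle $\Omega_F^{a+9}(9)$ is $0$ for $a\ge12$. It is $\cO_F$ for $a=11$, so that $H^9(\Omega_F^{11})$ is spanned by the image $\alpha$ of $1$. In both cases, $H^i(\Omega^a_F)=0$ for $i+a$ odd.

For $a=10$, the bundle is $T_F$. By Kempf vanishing, $T_G$ and $\cO_G(1)$ have no higher cohomology, and $T_G(-1)=\Omega_G^{20}(9)$ has none at all. Hence the Kodaira--Spencer map is surjective and $H^i(T_F)=0$ for $i\ge2$. It follows that $H^i(\Omega^{10}_F)$ vanishes for $i>10$, hence also for $i<10$ by Serre duality. We obtain $H^0(T_F)=0$ and an exact sequence
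$$0\to H^1(T_F)\to H^{10}(\Omega_F^{10})\to H^{11}(\Omega_G^{11})\to0.$$
As contractions commute up to sign, the first map is contraction with $\pm\alpha$.

Serre duality takes care of $a<10$. Finally, since $h^{i,j}(F)=0$ for $i+j$ odd, the Hodge cohomology of any lift of $F$ is free and commutes with base change.
\end{proof}

We lift $\sigma$ to $W$. This defines smooth projective $W$-schemes $\cF$ and $\cY$, whose de Rham cohomology is the crystalline cohomology of $F$ and $Y$. By Theorem \ref{thF}, both spectral sequences of $F$ degenerate and $H^\bullet_\dR(\cF)$ is free. The module $H^{20}_\dR(\cF)_\van$ commutes with reduction modulo $p$, and its Hodge graded pieces are free of ranks $1$, $20$, $1$.

Its discriminant is $11$, up to a unit. Indeed, it is the orthogonal of the saturated sublattice $H^{20}_\dR(G_W)$ of a unimodular lattice. The Gram matrix of the Schubert classes is the same as over $\C$, where the vanishing lattice has discriminant $11$ (\cite{bs}).

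The next argument is the one used by Ogus for K3 surfaces.

\begin{coro}\label{generic}
Assume $p=2$. For general $\sigma$, the line $\Con_9$ in $H^{20}_\dR(F)_\van$ is not contained in $\Fil^{10}$. The trivectors for which $\Con_9=\Fil^{11}$ form finitely many orbits.
\end{coro}

\begin{proof}
As $\sigma$ varies, the line $\Con_9$ and the intersection form are horizontal for the Gauss--Manin connection, and the form is nondegenerate. By Theorem \ref{thF}, $\alpha$ and its derivatives span $\Fil^{10}=\alpha^\perp$. If $\Con_9$ were everywhere orthogonal to $\alpha$, it would be orthogonal to $\Fil^{10}$, hence equal to $k\alpha$. But $k\alpha$ is not horizontal.

Likewise, the Kodaira--Spencer map vanishes along any smooth subvariety on which $\Con_9=k\alpha$. This locus has therefore dimension at most $120-20=100$. Its orbits all have dimension $100$, because $H^0(T_F)=0$.
\end{proof}

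\section{The symplectic form on $Y_\sigma$}\label{secsymp}

By \cite{dv}, the geometric generic fiber of $\cY$ is of K3$^{[2]}$-type. In particular, $Y$ is connected and, by specialization of fundamental groups, simply connected. Its canonical bundle is trivial by adjunction. In characteristic $0$, the integral cohomology is torsion-free (\cite{ma}), the nonzero Betti numbers are $1$, $23$, $276$, $23$, $1$, and
$$\chi(\cO)=3,\qquad\chi(\Omega^1)=-42,\qquad\chi(\Omega^2)=234.$$
The Beauville--Bogomolov form $q$ is determined by $q(h)=22$ and the Fujiki relation
\begin{equation}\label{fujiki}
\int xyzw=q(x,y)q(z,w)+q(x,z)q(y,w)+q(x,w)q(y,z),
\end{equation}
so it is defined on $H^2_\dR(\cY_K)$. By the theorem of Benedetti and Song, $\Gamma$ maps $H^{20}_\dR(\cF_K)_\van$ onto $h^\perp$, and
\begin{equation}\label{isometry}
q(\Gamma a,\Gamma b)=-a\cdot b.
\end{equation}

The map $\Gamma$ is defined integrally, as follows. The projection $G_\sigma\to Y$ is a Grassmann bundle. The cohomology of $G_\sigma$ is thus free over that of $Y$, with basis the Schubert classes $s_\lambda$, for $\lambda\subset(3,3,3)$, pulled back from $F$. Then $\Gamma a$ is the coefficient of $s_{(3,3,3)}$ in the pull-back of $a$. This applies to Hodge and de Rham cohomology, over $k$ or $W$. Since Chern classes come from logarithmic forms, $\Gamma$ is compatible with the Hodge and conjugate spectral sequences, with a shift by $9$.

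Let $\Lambda\subset H^2_\dR(\cY)$ be the image of $H^{20}_\dR(\cF)_\van$. In the latter, choose a generator $\alpha$ of $\Fil^{11}$ and, using Serre duality, a class $\beta$ with $\alpha\cdot\beta=-1$. Set
$$\omega=\Gamma\alpha\in H^0(\Omega^2_{\cY/W})\quad{\rm and}\quad u=\Gamma\beta.$$
The form $\omega$ is closed, because it is so on $\cY_K$. We have $q(\omega)=0$ and $q(\omega,u)=1$. We use the same letters for reductions modulo $p$.

\begin{prop}\label{symp}
The form $\omega$ is everywhere nondegenerate on $Y$, and the image of $u^2$ in $H^4(\cO_Y)$ is nonzero.
\end{prop}

\begin{proof}
We have $\omega\wedge\omega=2\Pf(\omega)$, where the Pfaffian is a $4$-form on $\cY$. By (\ref{fujiki}), $\int\omega^2u^2=2$, so that
$$\int\Pf(\omega)u^2=1\quad{\rm in}\ W.$$
Modulo $p$, this is the Serre pairing between $H^0(\Omega_Y^4)$ and $H^4(\cO_Y)$. Both factors are thus nonzero, and a nonzero section of the trivial bundle $\Omega^4_Y$ vanishes nowhere.
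\end{proof}

In particular, $\omega$ induces isomorphisms $T_Y\isom\Omega_Y^1\isom\Omega_Y^3$.

We will need four more classes in the image of $\Gamma$. The orthogonal of $\langle\omega,u\rangle$ in $\Lambda$ is contained in $\Fil^1$ and has rank $20$ and discriminant $11$. We choose in it classes $y$ and $z$ with $q(y,z)=1$, so that
\begin{equation}\label{yz}
\int u\,\omega yz=1.
\end{equation}
Next, let $v\in\Con_0H^2_\dR(Y)$ be the image of $u$ by Frobenius. It spans $\Gamma(\Con_9)$. Finally, since the conjugate spectral sequence of $F$ degenerates, there is a class $w\in\Gamma(H^{20}_\dR(F))$ whose image under the edge map $H^2_\dR(Y)\to H^0(\Omega_Y^2)$ is $\omega$. Thus $w\notin\Con_1$.

\section{Second cohomology and deformations of $Y_\sigma$}\label{sectwo}

We first recall what we need about prismatic cohomology (\cite{bhs}, Theorems 1.8 and 1.16 and \S15; \cite{bl}, \S5). Let $A$ be $W[[t]]$ or $W[[s,t]]$, with the Frobenius lift $\varphi$ that raises the variables to the $p$-th power, and set $E=t-p$. With a smooth projective fourfold over $A/E$, one associates a perfect complex $C$ of $A$-modules. It carries a cup-product and a Frobenius $\phi:\varphi^*C\to C$, which is an isomorphism after inverting $E$. The construction is functorial and compatible with setting $s=0$. We put $M=C/p$, all quotients being derived, and we also view $\phi$ as a semilinear operator.

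\smallskip

(P1) The complex $\varphi^*C/E$ computes de Rham cohomology, and $\varphi^*C\otimes_AW$ computes the crystalline cohomology of the closed fiber. The complex $C/E$ has an increasing filtration with graded pieces $R\Gamma(\Omega^i)[-i]$. Let $\tau_i$ be the $i$-th step of the induced filtration on $M/t$. When $A=W[[t]]$, the complex $M/t$ computes the de Rham cohomology of the closed fiber, up to a Frobenius twist, and $\tau_\bullet$ is the conjugate filtration.

(P2) Assume $A=W[[t]]$. Over an algebraic closure of $k((t))$, the $\phi$-invariant classes form an $\F_p$-structure on $H^\bullet(M)$. As a ring, it is the \'etale cohomology of the geometric generic fiber with coefficients in $\F_p$.

(P3) There is a multiplicative (Nygaard) filtration $\cdots\to N^1\to N^0=\varphi^*M$, with maps $\phi_i:N^i\to M$ and $\mu:N^i\to N^{i+1}$ such that $\phi_0=\phi$, $\phi_{i+1}\mu=\phi_i$, and $\phi_4$ is an isomorphism. There are exact triangles
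\begin{equation}\label{tri1}
N^{i+1}\to N^i\to\tau_i,
\end{equation}
where the second arrow lifts $\phi_i$ modulo $t$, and
\begin{equation}\label{tri2}
N^{i-1}\stackrel{\mu}{\to}N^i\to R\Gamma(\Omega^{\ge i}),
\end{equation}
where the second arrow lifts the de Rham specialization. Forms are taken modulo $p$, and the two resulting maps $N^i\to R\Gamma(\Omega^i)[-i]$ agree.

\smallskip

It follows from (\ref{tri2}) that
\begin{equation}\label{inj}
\phi_i:H^{i+1}(N^i)\to H^{i+1}(M)\quad\hbox{is injective.}
\end{equation}

We apply this to $\cY$, with $A=W[[t]]$. Let $T^n$ be the torsion submodule of the $k[[t]]$-module $H^n(M)$, let $\ell_n$ be its length, and let $g_n\le\ell_n$ be its minimal number of generators. The module $\varphi^*T^n$ has length $p\ell_n$ and $g_n$ generators, and it is not killed by $t$ unless it is zero. By (P1) and (P2), $H^n(M)$ has rank the Betti number $b_n$, and
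$$\dim H^n_\dR(Y)=b_n+g_n+g_{n+1}.$$
In particular, $H^1(M)=0$ and $T^8=0$.

We say that a class in $H^n_\dR(Y)$ is {\em liftable} if it comes from $H^n(M)$. Liftable classes form a subring. Since $T^8=0$, they are orthogonal to the images of the $T^n$.

The image of $\Gamma$ consists of liftable classes. Indeed, all classes on $F$ are liftable, because $F$ has no odd de Rham cohomology. By Nakayama's lemma, lifts of the $s_\lambda$ decompose the complex $M$ of $G_\sigma$ into a sum of shifts of that of $Y$. The coefficients of a liftable class on $G_\sigma$ are therefore liftable.

\begin{theo}\label{low}
We have $H^1_\dR(Y)=0$ and $\dim H^2_\dR(Y)=23$. All Hodge numbers of $Y$, except possibly $h^{2,1}$, $h^{2,2}$, and $h^{2,3}$, are the same as in characteristic $0$.
\end{theo}

\begin{proof}
The triangle (\ref{tri1}) gives an exact sequence
$$0\to H^1(\cO_Y)\to H^2(N^1)\to H^2(N^0)\to H^2(\cO_Y).$$
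Let $\ell$ be the length of the kernel of $\varphi^*T^2\to H^2(\cO_Y)$. By (\ref{inj}), we have
\begin{equation}\label{first}
h^{0,1}+\ell\le\ell_2.
\end{equation}
This kernel contains $t\varphi^*T^2$, so $\ell\ge p\ell_2-g_2\ge\ell_2$. Hence $h^{0,1}=0$. By Serre duality and $\chi(\cO_Y)=3$, we get $h^{0,3}=0$ and $h^{0,2}=1$.

The class $\omega yz$ is liftable and lies in $\Fil^4$. By (\ref{yz}), its orthogonal in $H^2_\dR(Y)$ is exactly $\Fil^1$. So $\varphi^*T^2$ maps to zero in $H^2(\cO_Y)$, and $\ell=p\ell_2$. Now (\ref{first}) gives $T^2=0$, that is, $H^1_\dR(Y)=0$. As $Y$ lifts to $W$, its spectral sequences degenerate in total degree $1$ (\cite{di}), so $h^{1,0}=0$.

Write $h^{1,1}=21+b$, where $b\ge0$ by semicontinuity. Since $\Omega^1_Y\isom\Omega_Y^3$, Serre duality gives $h^{1,4}=0$ and $h^{1,3}=h^{1,1}$. From $\chi(\Omega^1_Y)=-42$, we get $h^{1,2}=2b$. It follows that
$$\dim H^2(\tau_1)=22+b\quad{\rm and}\quad\dim H^3(\tau_1)\le2b.$$
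Consider the exact sequence
$$H^2(N^1)\to H^2(\tau_1)\to H^3(N^2)\stackrel{f}{\to}H^3(N^1)\to H^3(\tau_1).$$
The space $H^2(\tau_1)$ is $\Con_1H^2_\dR(Y)$, and the image of the first map consists of liftable classes. Liftable classes of degree $2$ form a space of dimension $23$ which contains $w\notin\Con_1$. So this image has dimension at most $22$, and the kernel of $f$ has length at least $b$. Since $H^3(M)=T^3$, we deduce from (\ref{inj}) that the image of $f$ has length at most $\ell_3-b$.

On the other hand, $H^3(N^1)$ surjects onto $H^3(N^0)=\varphi^*T^3$, because $h^{0,3}=0$. Hence
$$p\ell_3\le(\ell_3-b)+2b,$$
so $\ell_3\le b$. This forces $\ell_3=b$ and $f=0$. But then $H^3(N^1)$ is killed by $t$, and so is its quotient $\varphi^*T^3$. We conclude that $T^3=0$ and $b=0$.

Thus $\dim H^2_\dR(Y)=23$. The conjugate differentials from total degree $2$ land in $H^2(\Omega^1_Y)$ and $H^3(\cO_Y)$, which vanish, so $h^{2,0}=1$. The remaining numbers follow from Serre duality.
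\end{proof}

This proves Theorem \ref{main}.1). It also shows that both spectral sequences degenerate in total degree $2$, and that the de Rham and Hodge cohomology modules of $\cY$ in this degree are free and commute with reduction.

\begin{prop}\label{lattice}
The form $q$ is integral on $H^2_\dR(\cY)$, its discriminant is $2$ up to a unit, and $\Lambda=h^\perp$. If $p\ne11$, we have $H^2_\dR(\cY)=\Lambda\oplus Wh$.
\end{prop}

\begin{proof}
We have $H^2_\dR(\cY)=Wu\oplus\Fil^1$. By (\ref{fujiki}), $q(x,u)=\int xuyz$ for all $x$, and $q(x,x')=\int xx'\omega u$ for $x,x'\in\Fil^1$. Hence $q$ is integral. The discriminants of $\Lambda$ and $Wh$ are not divisible by $p^2$, so both sublattices are saturated. If $p\ne11$, the lattice $\Lambda$ is unimodular and splits off.

Assume $p=11$. The orthogonal projection of $H^{20}_\dR(\cF)$ to the rational vanishing cohomology is the dual of the vanishing lattice. Moreover, $\Gamma$ maps Schubert classes to multiples of $h$. The projection of $H^2_\dR(\cY)$ to $\Lambda\otimes K$ therefore contains the dual of $\Lambda$. So $H^2_\dR(\cY)$ strictly contains $\Lambda\oplus Wh$, whose discriminant has valuation $2$, and it is unimodular.
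\end{proof}

Since $\Gamma$ is induced by an algebraic correspondence, it commutes with Frobenius up to the Tate twist. Together with (\ref{isometry}), this gives the isomorphism in Theorem \ref{main}.2).

\begin{proof}[Proof of Theorem \ref{main}.3)]
The cohomology of $T_Y\isom\Omega^1_Y$ is given by Theorem \ref{low}, so the deformation space of $Y$ is formally smooth of relative dimension $21$ over $W$.

Let $\xi_F$ and $\xi_Y$ be the Kodaira--Spencer classes of a first-order deformation of $\sigma$. As $\Gamma$ is horizontal, we have $\xi_Y\lrcorner\,\omega=\Gamma(\xi_F\lrcorner\,\alpha)$. By Proposition \ref{lattice}, $\Gamma$ is injective on $H^{10}(\Omega_F^{10})_\van$. By Theorem \ref{thF}, the Kodaira--Spencer map of $Y$ thus has rank $20$. A suitable formal affine space $\Sigma$ of trivectors through $\sigma$, of relative dimension $20$ over $W$, then embeds in the deformation space of $(Y,\cO(1))$.

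The tangent space to the latter is the kernel of $\xi\mapsto\xi\lrcorner\,h\in H^2(\cO_Y)$. We have
$$\xi\lrcorner\,h=-q(\xi\lrcorner\,\omega,h)\,u,$$
since this holds over $K$ by the horizontality of $q$. If $p\ne2$, the form $q$ is nondegenerate on $H^1(\Omega^1_Y)$, and $h$ is nonzero there because $p^2$ does not divide $22$. The tangent space has dimension $20$, so $\Sigma$ is the whole polarized deformation space. If $p=2$, the linear form $q(\cdot,h)$ is divisible by $2$ by Proposition \ref{lattice}, so $\xi\lrcorner\,h=0$ for all $\xi$.
\end{proof}

\section{The middle cohomology of $Y_\sigma$}

The aim of this section is the following result.

\begin{theo}\label{middle}
We have $H^3_\dR(Y)=0$. The class $v^2\in H^4_\dR(Y)$ vanishes if and only if $p=2$ and $Y$ is superspecial.
\end{theo}

With Theorem \ref{low} and Poincar\'e duality, it shows that $Y$ has no odd de Rham cohomology. Its crystalline cohomology is then torsion-free, which completes the proof of Theorem \ref{main}. Items 1) and 2) of Theorem \ref{hodge} follow from the next lemma, from the equalities $h^{2,3}=h^{2,1}$ and $h^{2,2}=232+2h^{2,1}$, and from a count of dimensions.

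\begin{lemm}\label{h21}
Assume $H^3_\dR(Y)=0$. Then $h^{2,1}=0$ if $v^2\ne0$, and $h^{2,1}=1$ if $v^2=0$.
\end{lemm}

\begin{proof}
The conjugate spectral sequence is multiplicative, so $d_2$ vanishes on $H^1(\Omega_Y^3)=\omega\cdot H^1(\Omega_Y^1)$. For $a\in H^1(\Omega_Y^2)$ and $a'\in H^1(\Omega_Y^3)$, we have $aa'=0$, hence $d_2(a)a'=0$. By Serre duality, $d_2(a)=0$. As $H^3_\dR(Y)=0$, the map $d_3:H^1(\Omega_Y^2)\to H^4(\cO_Y)$ must be injective. By Theorem \ref{low}, no other differential reaches $H^4(\cO_Y)$. The image of $d_3$ is therefore the kernel of the edge map $H^4(\cO_Y)\to H^4_\dR(Y)$. By Proposition \ref{symp}, this map sends a generator to $v^2$.
\end{proof}

\begin{lemm}\label{crit}
If some liftable class in $H^4_\dR(Y)$ is not orthogonal to $v^2$, then $H^3_\dR(Y)=0$.
\end{lemm}

\begin{proof}
Such a class is not in $\Con_3$. As $\phi_4$ is an isomorphism, the map $H^4(N^4)\to H^0(\Omega_Y^4)$ is thus surjective.

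The proof of Theorem \ref{low} shows that $H^3(N^0)$ and $H^3(N^1)$ vanish. By (\ref{tri2}), $H^2(N^i)\to H^{2-i}(\Omega_Y^i)$ is surjective for $i\in\{1,2\}$. Taking products, we see that the image of $H^4(N^3)$ in $H^1(\Omega^3_Y)$ is all of $\omega\cdot H^1(\Omega^1_Y)=H^1(\Omega^3_Y)$. So $H^4(N^i)\to H^4(\Omega_Y^{\ge i})$ is surjective for $i\in\{3,4\}$, and (\ref{tri2}) gives injections
$$H^5(N^2)\hookrightarrow H^5(N^3)\hookrightarrow H^5(N^4)\isom T^5.$$
On the other hand, $H^5(\tau_1)$ and $H^5(\tau_0)$ vanish, because $h^{1,4}=0$. By (\ref{tri1}), $H^5(N^2)$ surjects onto $H^5(N^0)=\varphi^*T^5$. Hence $p\ell_5\le\ell_5$, and $T^5=0$. Since $\dim H^6_\dR(Y)=23$, we also have $T^6=0$. So $H^5_\dR(Y)$ and its dual $H^3_\dR(Y)$ vanish.
\end{proof}

If $p\ne2$, this proves Theorem \ref{middle}. Indeed, $w^2$ is liftable, and $\int v^2w^2$ is computed on the conjugate graded pieces, where it is $\int u^2\omega^2=2$.

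\medskip

{\em We assume $p=2$ for the rest of this section.} We will use three facts about $Y$ in characteristic $0$. The first is
\begin{equation}\label{square}
x^2=hx\quad\hbox{for all }x\in H^2(Y,\F_2).
\end{equation}
By \cite{dv}, Theorem 1.2, we may check it on a Hilbert square $S^{[2]}$. There, $h$ is congruent modulo $2$ to the class $\delta$ which is half the exceptional divisor, and $x^2-\delta x$ is divisible by $2$ for all $x\in H^2(S,\Z)$ (\cite{qw}).

The second fact concerns the second Chern class $c_2$ of the tautological subbundle. We have $\int h^2c_2=825$ and $c_2(T_Y)=5h^2-8c_2$ (\cite{dv}, \S4). Also, $c_2(T_Y)=\frac65q^\vee$, where $q^\vee\in\Sym^2H^2$ is the inverse of $q$ (\cite{og2}). Hence
\begin{equation}\label{c2}
8c_2=5h^2-\tfrac65q^\vee.
\end{equation}

The third is that $x^2\ne0$ for all nonzero $x\in H^2(Y,\F_2)$. For $x=h$, this is because $825$ is odd. Otherwise, lift $x$ to an integral class and pick $x'$ with $q(x,x')$ odd. Since $q$ is an even form and $q(h,\cdot)$ takes even values, (\ref{fujiki}) shows that the product of $x^2$ with the integral class $\frac12(x'^2-hx')$ is odd.

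We say that $Y$ is {\em ordinary} if $v\notin\Fil^1$. By Corollary \ref{generic} and Proposition \ref{lattice}, this holds for general $\sigma$, and the superspecial $\sigma$ form finitely many orbits.

\begin{lemm}\label{ord}
If $Y$ is ordinary, its Hodge numbers are the same as in characteristic $0$.
\end{lemm}

\begin{proof}
Frobenius is nonzero on the line $kv$, hence fixes a generator. Iterating $\phi$ on a lift of this generator gives a $\phi$-invariant lift $\tilde v\in H^2(M)$. By (P2) and the third fact above, $\tilde v^2$ is nonzero in the free module $H^4(M)/T^4$. Being $\phi$-invariant, it is not divisible by $t$ there. So $v^2$ is not in the image of $T^4$.

This image has dimension $g_4$, and the liftable classes form a space of dimension $276+g_4$ in $H^4_\dR(Y)$, which has dimension $276+g_4+g_5$. Moreover, $g_4=\dim H^3_\dR(Y)=\dim H^5_\dR(Y)=g_5$. The image of $T^4$ is therefore the full orthogonal of the liftable classes. We conclude with Lemmas \ref{crit} and \ref{h21}.
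\end{proof}

\begin{proof}[Proof of Theorem \ref{middle} for $p=2$]
Choose a line $\sigma+s\sigma'$ of trivectors whose general member modulo $2$ is ordinary. It defines a smooth family over $W[[s]]$. We now let $C$ be its prismatic cohomology over $A=W[[s,t]]$, and $M=C/2$. We call the complement of the maximal ideal $\mathfrak m$ the punctured spectrum.

Set $g=\dim H^3_\dR(Y)$. The terms of a minimal free complex representing $C$ have ranks $\dim H^n_\dR(Y)$. By Lemma \ref{ord} and (P1), the fiber of $C$ at the prime $(2,t)$ has no odd cohomology. Hence $H^2(C)$ and $H^6(C)$ have generic rank $23$, and the only differentials that may be nonzero are those of
\begin{equation}\label{monad}
A^g\stackrel{d}{\longrightarrow}A^{276+2g}\stackrel{d'}{\longrightarrow}A^g,
\end{equation}
in degrees $3$, $4$, $5$. By Nakayama's lemma, the cup-product pairing with values in $H^8(C)\isom A$ makes $C$ self-dual. We want to prove $g=0$.

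\medskip

{\em Step 1. On the punctured spectrum, $d'$ is surjective and $d$ is locally split injective.}

Let $J$ be the ideal of maximal minors of $d'$, that is, the Fitting ideal of $H^5(C)$. Away from $E=0$, the ideals $J$ and $\varphi(J)A$ agree, because $\phi$ is an isomorphism. At a nonmaximal prime containing $E$, both are trivial by (P1): the corresponding fourfold either has characteristic $0$ or is geometrically ordinary.

Since $\varphi$ is finite and flat, the saturation $J'$ of $J$ with respect to $\mathfrak m$ satisfies $J'=\varphi(J')A$. If $J'\subset\mathfrak m$, we get
$$J'\subset\textstyle\bigcap_n(2,s^{2^n},t^{2^n})=(2),$$
whereas $J\not\subset(2,t)$. So $J'=A$. The assertion on $d$ follows by duality.

In particular, the cokernel of $d$ modulo $2$ has projective dimension at most $1$ over $k[[s,t]]$ and is locally free away from the closed point. It is therefore torsion-free, and so is its submodule $H^4(M)$.

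\medskip

{\em Step 2. Relations in $H^4(M)$.}

The second prismatic cohomology of a projective space is the Breuil--Kisin twist $A\{-1\}$ (\cite{bl}, \S9). By pull-back, we get $\tilde h\in H^2(M)$ with $\phi(\tilde h)=t\tilde h$, which specializes to a nonzero multiple of $h$. The invariant class $\tilde h/t$ corresponds to $h$ under (P2). We claim that
\begin{equation}\label{rel}
t\,x^2=\tilde h\,\phi(x)\quad\hbox{for all }x\in H^2(M).
\end{equation}
By Step 1, we may invert $t$. After a connected finite \'etale cover, $H^2(M)[1/t]$ and $H^4(M)[1/t]$ have bases of $\phi$-invariant vectors (\cite{ka}, 4.1.1). Both sides of (\ref{rel}) are additive and $\varphi$-semilinear in $x$, so we may assume that $x$ is invariant. Then $x^2-(\tilde h/t)x$ is invariant, so its coordinates are in $\F_2$. They vanish at $s=0$ by (P2) and (\ref{square}). This proves the claim.

Modulo $t$, the map $\phi:\varphi^*H^2(M)\to H^2(M)$ factors through the surjection onto the $H^2(\cO)$ of the family over $k[[s]]$. Hence any $\bar x\in\Fil^1H^2_\dR(Y)$ lifts to an element $\sum a_i\otimes x_i$ of $\varphi^*H^2(M)$ such that $\sum a_i\phi(x_i)=tx'$, for some $x'\in H^2(M)$. By (\ref{rel}), we have $\sum a_ix_i^2=\tilde hx'$.

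Consider the kernel of $\Sym^2H^2(M)\to H^4(M)$. We pull it back by $\varphi$ and map it to $\Sym^2H^2_\dR(Y)$. We just saw that the image contains an element of the form $\bar x^2+h\bar x'$ for each $\bar x\in\Fil^1$. Applying (\ref{rel}) to a lift of $u$, we see that it also contains $hv$.

\medskip

{\em Step 3. A unimodular lattice.}

Let $L$ be the image of $\varphi^*H^4(C)\otimes_AW$ in $H^4_\crys(Y/W)\otimes K$. The intersection form is integral on $L$. The lattice $L$ contains $L_0=\Sym^2H^2_\crys(Y/W)$. It also contains $c_2$, which comes from a Grassmannian.

For a lattice of rank $n$ and discriminant $D$, the form (\ref{fujiki}) on the symmetric square has discriminant $D^{n+1}2^{n-1}(n+2)$, as one sees in an orthogonal basis over $K$. By Proposition \ref{lattice}, the discriminant of $L_0$ has valuation $46$.

Since $H^4(C)/2$ injects into $H^4(M)$, each relation found in Step 2 gives an element of $L_0$ which is divisible by $2$ in $L$. So $L$ contains $\frac12hv$, and it contains a class
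\begin{equation}\label{half}
\tfrac12(x^2-hx')
\end{equation}
for each $x\in\Fil^1\Lambda$, with $x'\in H^2_\crys(Y/W)$. Here and below, $v$ also denotes the image of $u$ by the crystalline Frobenius. As $\Fil^1\Lambda$ has rank $21$, these classes generate with $L_0$ a lattice $L_1$ such that $L_1/L_0$ has length at least $22$.

Complete $(\omega,u)$ to a basis of $H^2_\crys(Y/W)$ with a basis of their orthogonal which contains $h$. The coefficient of $\omega u$ is integral for all elements of $L_1$. By (\ref{c2}), it is $-\frac3{10}$ for $c_2$. Hence $L/L_0$ has length at least $23$, and $L$ is unimodular.

\medskip

{\em Step 4. Conclusion.}

By Step 3, there are $276$ elements of $H^4(C)$ whose Gram matrix is invertible over $A$. They split off a summand $A^{276}[-4]$ from $C$. What remains of (\ref{monad}) is a minimal complex $A^g\to A^{2g}\to A^g$, which is exact on the punctured spectrum by Step 1. Since $A$ has depth $3$, the acyclicity lemma shows that this complex is exact. Hence $g=0$.

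If $Y$ is superspecial, $v^2$ is a multiple of the class of $\omega\wedge\omega=2\Pf(\omega)=0$. Otherwise, there is $x\in\Fil^1\Lambda$ such that $q(v,x)$ is a unit. We have $q(v)\in4W$, because $v$ is in the image of Frobenius, and $q(h,\cdot)$ is divisible by $2$. By (\ref{fujiki}), the product of $v^2$ with the integral class (\ref{half}) is congruent to $q(v,x)^2$ modulo $2$. So $v^2$ is nonzero in $H^4_\dR(Y)$.
\end{proof}

\section{A superspecial fourfold $Y_\sigma$}

To finish the proof of Theorem \ref{hodge}, we need one example. Let $p=2$. The words of the extended binary Golay code that vanish at two given positions form a code $\cC\subset\F_2^{22}$ of dimension $10$, on which $M_{22}$ acts faithfully. On $V_{10}=\cC\otimes k$, we set
$$\sigma(x,y,z)=\sum_{i=1}^{22}x_iy_iz_i.$$
This form is invariant, and it is alternating because $\cC$ is self-orthogonal. It is nonzero: two octads of $\cC$ that meet have a product of weight $2$ or $4$, whereas $\cC^\perp$ has minimal weight $6$.

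This trivector is classical, as it gives the associator of Parker's loop. To our knowledge, the idea of making groups such as $M_{22}$ act on supersingular symplectic varieties is due to Mukai, and we claim no priority for considering this example. A complex Debarre--Voisin fourfold with an automorphism of order $11$ was studied by Song (\cite{so}).

\begin{prop}
For this $\sigma$, the fourfold $Y_\sigma$ is smooth and superspecial.
\end{prop}

\begin{proof}
Let $\gamma\in M_{22}$ have order $11$. Since $2$ generates $\F_{11}^*$, the eigenvalues of $\gamma$ are the ten primitive $11$th roots of unity. Let $(e_a)_{a\in\F_{11}^*}$ be a corresponding basis. The invariant monomials $e_a^*\wedge e_b^*\wedge e_c^*$ are those with $a+b+c=0$, and these triples are the ten multiples of $\{1,2,8\}$. The Galois group of $k/\F_2$ permutes them transitively, so they all occur in $\sigma$.

The incidence matrix of the ten triples is the circulant matrix of $1+X+X^3$. It is invertible modulo $2$, because this polynomial is prime to $X^{10}-1$. After rescaling the basis, we may thus assume that $\sigma$ is the sum of the ten monomials.

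Suppose that $F$ is singular at a point with Pl\"ucker coordinates $p_{abc}$. Then, for all $i$ and $j$,
$$\sum p_{jbc}=0,$$
where the sum is over the three pairs $\{b,c\}$ that complete $i$ to one of the ten triples. These equations are invariant under multiplication of all indices by an element of $\F_{11}^*$. Those with $j=i$ give $p_{abc}=0$ for $a+b+c=0$, by the invertibility of the incidence matrix. Writing $\X$ for $10$, those with $j=i+1$ are
$$\begin{array}{lll}
p_{237}=p_{246},&p_{138}=p_{345},&p_{147}+p_{246}=p_{49\X},\\
p_{156}=p_{58\X},&p_{246}+p_{67\X}=p_{689},&p_{147}=p_{237},\\
p_{138}+p_{58\X}=p_{689},&p_{129}=p_{49\X},&p_{58\X}=p_{67\X}.
\end{array}$$
The eleven coordinates whose indices add up to $1$ are therefore
$$\begin{array}{ll}
p_{237}=p_{246}=p_{147}=p_{138}=p_{345}=a_1,\qquad&p_{129}=p_{49\X}=0,\\
p_{156}=p_{58\X}=p_{67\X}=b_1,&p_{689}=a_1+b_1,
\end{array}$$
for some scalars $a_1$ and $b_1$. Multiplying the indices by $r\in\F_{11}^*$, we get the same description of the coordinates whose indices add up to $r$, with scalars $a_r$ and $b_r$.

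The Pl\"ucker relation
$$p_{123}p_{179}+p_{127}p_{139}+p_{129}p_{137}=0$$
now reads $a_6^2=0$. By symmetry, all the $a_r$ vanish. The relation
$$p_{125}p_{17\X}+p_{127}p_{15\X}+p_{12\X}p_{157}=0$$
then reads $b_2^2=0$, so all the $b_r$ vanish. All coordinates are zero, which is absurd. Hence $F$ is smooth, and so is $Y$ by Proposition \ref{smooth}.

The invertibility of the incidence matrix also shows that all $\gamma$-invariant trivectors are tangent to the orbit of $\sigma$. By Theorem \ref{thF}, $\gamma$ has no nonzero invariants in $H^1(T_F)$. Being perfect, $M_{22}$ fixes $\alpha$ and $v$. So $\gamma$ has no nonzero invariants in $\Fil^1/\Fil^2$ of $\Lambda/2\Lambda$. It follows that $Y$ is either ordinary or superspecial.

If it were ordinary, the isocrystal $\Lambda\otimes K$ would have slopes $0$ and $2$ with multiplicity $1$. It would then be a sum of representations of $M_{22}$ of dimensions $1$, $20$, and $1$. In characteristic $0$, the group $M_{22}$ has no nontrivial representation of dimension less than $21$ (\cite{atlas}). So $\gamma$ would act trivially on $\Lambda$, a contradiction.
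\end{proof}

\section{Further comments and questions}

The nondegeneration in Theorem \ref{hodge}.2) can be seen without prismatic cohomology. By Proposition \ref{symp}, $u^2$ is nonzero in $H^4(\cO_Y)$. If $Y$ is superspecial and $p=2$, its image $v^2$ in de Rham cohomology is a multiple of $\omega\wedge\omega=0$. So the conjugate spectral sequence does not degenerate, and neither does the Hodge--de Rham spectral sequence. The prismatic arguments show that this is the only pathology.

In Theorem \ref{main}, the deformation from $Y_\sigma$ to a Hilbert square passes through characteristic $0$. We have not proved that the two can be joined by smooth families over $k$. It would be natural to look for such a deformation near the singular hyperplane sections used by Debarre and Voisin.

Two questions remain in characteristic $2$. The first is to count the superspecial orbits. The second is to describe the deformation space of $(Y_\sigma,\cO(1))$, whose tangent space has dimension $21$ along the whole $20$-dimensional family of trivectors.

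\begin{thebibliography}{BMS}
\bibitem[A]{ak} R.~Akazawa, K3 categories and Mukai homomorphisms for Debarre--Voisin varieties, arXiv:2611.04602.
\bibitem[BeS]{bs} V.~Benedetti, J.~Song, Some divisors in the moduli space of Debarre--Voisin varieties, arXiv:2106.06859.
\bibitem[BL]{bl} B.~Bhatt, J.~Lurie, Absolute prismatic cohomology, arXiv:2201.06120.
\bibitem[BMS]{bms} B.~Bhatt, M.~Morrow, P.~Scholze, Integral $p$-adic Hodge theory, {\it Publ. Math. IH\'ES} {\bf 128} (2018).
\bibitem[BhS]{bhs} B.~Bhatt, P.~Scholze, Prisms and prismatic cohomology, {\it Ann. of Math.} {\bf 196} (2022).
\bibitem[C]{atlas} J.~Conway, R.~Curtis, S.~Norton, R.~Parker, R.~Wilson, {\it Atlas of finite groups}, Oxford University Press, 1985.
\bibitem[DV]{dv} O.~Debarre, C.~Voisin, Hyper-K\"ahler fourfolds and Grassmann geometry, {\it J. reine angew. Math.} {\bf 649} (2010).
\bibitem[DI]{di} P.~Deligne, L.~Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, {\it Invent. Math.} {\bf 89} (1987).
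\bibitem[FM]{fm} J.-M.~Fontaine, W.~Messing, $p$-adic periods and $p$-adic \'etale cohomology, {\it Contemp. Math.} {\bf 67} (1987).
\bibitem[FL]{fl} L.~Fu, Z.~Li, Supersingular irreducible symplectic varieties, in {\it Rationality of varieties}, Birkh\"auser, 2021.
\bibitem[J]{ja} J.~C.~Jantzen, {\it Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem[K]{ka} N.~Katz, $p$-adic properties of modular schemes and modular forms, in {\it Lecture Notes in Math.} {\bf 350}, Springer, 1973.
\bibitem[LL]{ll} S.~Li, T.~Liu, Comparison of prismatic cohomology and derived de Rham cohomology, arXiv:2012.14064.
\bibitem[M]{ma} E.~Markman, Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces, {\it Adv. Math.} {\bf 208} (2007).
\bibitem[OG1]{og2} K.~O'Grady, Irreducible symplectic 4-folds numerically equivalent to $({\rm K3})^{[2]}$, {\it Commun. Contemp. Math.} {\bf 10} (2008).
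\bibitem[OG2]{og} K.~O'Grady, Modular sheaves on hyperk\"ahler varieties, arXiv:1912.02659.
\bibitem[O]{ogus} A.~Ogus, Supersingular K3 crystals, {\it Ast\'erisque} {\bf 64} (1979).
\bibitem[P]{pe} A.~Petrov, Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator, arXiv:2302.11389.
\bibitem[QW]{qw} Z.~Qin, W.~Wang, Integral operators and integral cohomology classes of Hilbert schemes, {\it Math. Ann.} {\bf 331} (2005).
\bibitem[R]{re} Ph.~Revoy, Trivecteurs de rang 6, {\it M\'em. Soc. Math. France} {\bf 59} (1979).
\bibitem[S]{so} J.~Song, A special Debarre--Voisin fourfold, arXiv:2106.13287.
\bibitem[Y]{yang} Z.~Yang, On irreducible symplectic varieties of K3$^{[n]}$-type in positive characteristic, {\it Adv. Math.} (2023).
\end{thebibliography}

\end{document}
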